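\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\Prob}{\mathbb{P}}

\begin{document}

\begin{center}
\uppercase{\bf On the Density of Happy Numbers in Short Intervals}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 20pt

\centerline{\bf Abstract}

\noindent
A positive integer is happy if repeatedly replacing it by the sum of the squares of its digits leads to $1$. Gilmer proved that the proportion of happy numbers in an interval of length $x^{3/4}$ near $x$ is, up to a small error, a lower bound for their upper density. We determine how short the interval may be. Let $\Lambda$ be the super-logarithm, which satisfies $\Lambda(e^x)=\Lambda(x)+1$. The proportion of happy numbers in an interval $I\subseteq[0,x]$ with $|I|\le x/2$ lies between their lower and upper densities, up to an error $\tau^{1-o(1)}$, where $\tau=\Lambda(x)-\Lambda(|I|)$. For every fixed $\tau>0$, on the other hand, some intervals exceed the upper density by a constant. We also give an asymptotic formula for the largest proportion among intervals of length at least $L$ in $[0,x]$. The results extend to every base and digit function, apart from the cases governed by a congruence.

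\section{Introduction}

Starting from $7$ and repeatedly summing the squares of the decimal digits gives
\[7\to49\to97\to130\to10\to1,\]
and so $7$ is called happy. We study the distribution of such numbers in the general setting introduced by Gilmer \cite{Gi}. We write $\N=\{0,1,2,\dots\}$.

\begin{definition}
Let $b\ge2$, and let $h:\{0,\dots,b-1\}\to\N$ satisfy $h(0)=0$ and $h(1)=1$. The associated $b$-happy function $H:\N\to\N$ sends the number with base-$b$ digits $a_i$ to $\sum_i h(a_i)$.
\end{definition}

Since $H(n)<n$ for large $n$, every orbit ends in one of finitely many cycles, among which we count $\{0\}$. As in the applications in \cite{Gi}, $C$ will always be a union of cycles.

\begin{definition}
An integer is type-$C$ if its orbit enters $C$. We write $d_C(I)$ for the proportion of type-$C$ integers in an interval $I\subseteq\N$, and $\bar d$, $\underline d$ for the upper and lower limits of $d_C([0,x])$ as $x\to\infty$. Put
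\[g=\gcd\bigl(b-1,\,h(0)-0,\,h(1)-1,\,\dots,\,h(b-1)-(b-1)\bigr),\]
so that $H(n)\equiv n\pmod g$. We call $C$ congruential if the positive type-$C$ integers form a union of residue classes modulo $g$.
\end{definition}

If $C$ is congruential, then $d_C(I)=\bar d+O(1/|I|)$ for every $I$, and there is nothing more to ask. For ordinary happy numbers $g=1$, and $C=\{1\}$ is not congruential.

Guy \cite[E34]{Gu} asked about the density of happy numbers and about runs of consecutive ones. El-Sedy and Siksek \cite{ES} proved that the runs are arbitrarily long, and Pan \cite{Pa} treated other bases and powers. Hargreaves and Siksek \cite{HS} found the density in a few special cases. The main general result on density is Gilmer's \cite[Theorem 4.1]{Gi}: if $I\subseteq[b^{n-1},b^n-1]$ and $|I|=b^{3n/4}$, then
\begin{equation}\label{eq:gilmer}
\bar d\ge d_C(I)\bigl(1-O(b^{-n/8})\bigr).
\end{equation}
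He notes that any exponent above $1/2$ can replace $3/4$. For happy numbers he deduces $\bar d>.18577$ and $\underline d<.1138$. He also reports bounds announced by Moews, including $.1962<\bar d<.38$ and $\underline d>.002937$; we know that work only through his report.

The existence of long runs shows that \eqref{eq:gilmer} needs some relation between the length of $I$ and its position. We find the right relation. It involves the generalized logarithm of Clenshaw and Olver \cite{CO}.

\begin{definition}
The super-logarithm is given by $\Lambda(x)=x$ for $0\le x\le1$ and $\Lambda(x)=1+\Lambda(\log x)$ for $x>1$.
\end{definition}

\begin{theorem}\label{thm:main}
Let $H$ be a $b$-happy function and $C$ a union of its cycles.
\begin{itemize}
\item[(a)] Suppose $1\le L\le x/2$ and $\tau:=\Lambda(x)-\Lambda(L)\le1/2$. Then every interval $I\subseteq[0,x]$ with $|I|\ge L$ satisfies
\[\underline d-O\bigl(\tau\log^4(1/\tau)\bigr)\le d_C(I)\le\bar d+O\bigl(\tau\log^4(1/\tau)\bigr).\]
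\item[(b)] Suppose $C$ is not congruential, and fix $\tau>0$. There is $c>0$ such that, for some arbitrarily large $x$, an interval $I\subseteq[0,x]$ satisfies $\Lambda(x)-\Lambda(|I|)\le\tau$ and $d_C(I)\ge\bar d+c$. The same holds with the conclusion $d_C(I)\le\underline d-c$.
\end{itemize}
\end{theorem}

Thus the inequality $\bar d\ge d_C(I)-o(1)$ holds in the range $\Lambda(x)-\Lambda(|I|)\to0$, and no fixed tolerance can be allowed in place of $0$. The range includes $|I|=x^\varepsilon$ and $|I|=\exp((\log x)^\varepsilon)$. More generally, it is enough that the $j$-fold logarithms of $|I|$ and $x$ be comparable for some fixed $j$. The inequality fails for some lengths that exceed every power of $\log x$.

Our second theorem describes what happens at all lengths. Let
\[D(x,L)=\max\{d_C(I): I\subseteq[0,x]\text{ an interval},\ |I|\ge L\}.\]
A periodic function appears, as in Delange's formula for digit sums \cite{De}, but on the scale of $\Lambda$.

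\begin{theorem}\label{thm:phi}
There is a continuous function $\Phi(s,t)$ on $\{t\le s\}$, nonincreasing in $t$ and satisfying $\Phi(s+1,t+1)=\Phi(s,t)$, with the following properties.
\begin{itemize}
\item[(a)] For fixed $\theta<1$, uniformly in the range $L\le x^\theta$,
\[D(x,L)=\Phi\bigl(\Lambda(x),\Lambda(L)\bigr)+o(1)\qquad(L\to\infty).\]
Moreover $\bar d=\max_s\Phi(s,s)$.
\item[(b)] If $t'<t\le s$ and $\Phi(s,t')=\Phi(s,t)$, then this value is an integer multiple of $1/g$. If also $t=s$, then $C$ is congruential.
\end{itemize}
\end{theorem}

Section 5 gives a converse to \eqref{eq:gilmer} and specializes the theorems to ordinary happy numbers. We do not improve the numerical bounds quoted above. We also do not know whether the exponent $1$ of $\tau$ in Theorem \ref{thm:main}(a) is optimal, since our proof of part (b) gives no explicit value of $c$.

\section{Preliminaries}

Intervals are sets of consecutive integers, and $|I|$ is the cardinality of $I$. Implied constants depend only on $H$ and on any parameters declared fixed. Let $f$ be the indicator of the type-$C$ integers, extended by zero to negative integers. Then $f(H(n))=f(n)$ for $n\in\N$. Replacing $C$ by the union of the other cycles replaces $f$ by $1-f$ on $\N$. It is therefore enough to prove the assertions about $\bar d$.

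\subsection{The Random Variable $S_m$}

Let $\alpha$, $\mu$ and $\sigma^2$ be the maximum, mean and variance of $h$ on a uniformly random digit. Note that $b\mu\in\Z$. Let $S_m$ be a sum of $m$ independent copies of this variable, and put
\[p_m(i)=\Prob(S_m=i),\qquad P(z)=\E z^{S_1},\qquad \varphi_v(y)=(2\pi\sigma^2v)^{-1/2}e^{-y^2/(2\sigma^2v)}.\]
The variable $S_1$ is bounded and takes the values $0$ and $1$. Hence the local limit theorem \cite[Chapter VII]{Pe} gives, uniformly in $i$,
\begin{equation}\label{eq:llt}
p_m(i)=\varphi_m(i-\mu m)+O(1/m).
\end{equation}
Using this for $|i-\mu m|\le m^{2/3}$, and Chebyshev's inequality elsewhere, we get
\begin{equation}\label{eq:l1}
\sum_i|p_m(i)-\varphi_m(i-\mu m)|\ll m^{-1/3}.
\end{equation}

\begin{lemma}\label{lem:smooth}
The first and second differences of $p_m$ have $\ell^1$ norms $O(m^{-1/2})$ and $O(m^{-1})$ respectively.
\end{lemma}

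\begin{proof}
Condition on which digits lie in $\{0,1\}$ and on the values of the others. Then $S_m$ is a translate of a $\mathrm{Bin}(N,1/2)$ variable, where $N\sim\mathrm{Bin}(m,2/b)$. By unimodality, the first difference of this law has norm $O((N+1)^{-1/2})$. Since $\E(N+1)^{-1}\le b/(2m)$, the first bound follows. For the second, write $p_m=p_{\lfloor m/2\rfloor}*p_{\lceil m/2\rceil}$ and apply one difference to each factor.
\end{proof}

\subsection{Blocks}

\begin{definition}
The block of order $m$ with prefix $u\in\N$ is the interval $[ub^m,(u+1)b^m-1]$. For integers $n\ge m\ge1$, let $B(n,m)$ be the largest type-$C$ density of a block of order $m$ in $[0,b^n)$. Real arguments of $B$ are rounded down.
\end{definition}

Put $F(m,k)=\E f(k+S_m)$. The block of order $m$ with prefix $u$ has density $F(m,H(u))$. The function $B$ is nondecreasing in $n$ and nonincreasing in $m$. Lemma \ref{lem:smooth} and the identity $F(m+r,k)=\E F(m,k+S_r)$ give
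\begin{equation}\label{eq:Flip}
|F(m,k)-F(m',k')|\ll\frac{|m-m'|+|k-k'|}{\sqrt{\min(m,m')}}.
\end{equation}
Using only the digits $0$, $1$ and a digit that maximizes $h$, we see that
\begin{equation}\label{eq:range}
\N\cap[0,\alpha(r-\alpha)]\subseteq H([0,b^r))\subseteq[0,\alpha r].
\end{equation}
Hence $B(n,m)=\max_{0\le k\le\alpha(n-m)}F(m,k)+O(m^{-1/2})$, and so
\begin{equation}\label{eq:Blip}
|B(n,m)-B(n',m')|\ll\frac{1+|n-n'|+|m-m'|}{\sqrt{\min(m,m')}}.
\end{equation}

The next lemma compares $k+S_M$ with uniform distributions in both directions. Its second part is a form of Gilmer's averaging over shifts \cite[Section 3]{Gi}.

\begin{lemma}\label{lem:avg}
\begin{itemize}
\item[(i)] Let $k\ge0$, $k+\alpha M<b^n$ and $m\le n$. For any $\phi:\N\to[0,1]$, the number $\E\phi(k+S_M)$ is within $O(b^m/\sqrt M)$ of a convex combination of the averages of $\phi$ over blocks of order $m$ in $[0,b^n)$.
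\item[(ii)] For an interval $J\subseteq\N$ and an integer $a$, the average of $F(M,k)$ over $k\in J-a$ is $d_C(J)+O(\E|S_M-a|/|J|)$.
\end{itemize}
\end{lemma}

\begin{proof}
For (i), replace the law of $k+S_M$ on each block by its average there. By Lemma \ref{lem:smooth}, this changes the law by $O(b^m/\sqrt M)$ in $\ell^1$. For (ii), translating $J$ by $y$ changes the average of $f$ by at most $|y|/|J|$. Take $y=S_M-a$.
\end{proof}

\subsection{The Super-Logarithm}

For $y\ge1$ we have $\Lambda'(y)=\Lambda'(\log y)/y$, and induction gives $y^{-2}\le\Lambda'(y)\le1$. Therefore
\begin{equation}\label{eq:deriv}
\frac1{y\log y\,(\log\log y)^2}\le\Lambda'(y)\le\frac1{y\log y}\qquad(y\ge e^e).
\end{equation}
In particular $\Lambda(y^A)-\Lambda(y)\to0$ for each fixed $A>0$. Let $\Omega$ be the inverse of $\Lambda$. Then $\Omega(s+1)=e^{\Omega(s)}$, and for fixed $\delta>0$ the quantity $\Omega(s+\delta)$ eventually exceeds each fixed power of $\Omega(s)$.

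We need to iterate logarithms to other bases as well. The following lemma is proved in the Appendix.

\begin{lemma}\label{lem:tower}
Fix $\rho>0$ and let $T_\rho(y)=\rho\log y$. There are $s_0$ and a continuous nondecreasing function $\Omega_\rho$ on $[s_0,\infty)$ such that
\[\Omega_\rho(s)=\rho\,\Omega(s)+O(1),\qquad T_\rho(\Omega_\rho(s+1))=\Omega_\rho(s).\]
Moreover $T_\rho^j(\Omega(s+j))\to\Omega_\rho(s)$ as $j\to\infty$, uniformly for $s\ge s_0$.
\end{lemma}

From now on $\kappa=1/\log b$, so that $T_\kappa=\log_b$.

\subsection{Overview of the Proof}

The function $H$ spreads a block of order $M$ in $[0,b^N)$ over about $\sqrt M$ integers below $\alpha N$. An interval of length $L$ below $x$ therefore behaves like an interval of length about $\sqrt{\log L}$ below a multiple of $\log x$. In Section 3 we show that this change of scale preserves the maximal density up to a summable error. It nearly preserves $\Lambda(x)-\Lambda(L)$ too, and iterating it produces $\Phi$.

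When this difference is small, we eventually reach blocks in which about half of the digits are free. A comparison of normal distributions takes us from there into Gilmer's range, which proves Theorem \ref{thm:main}(a).

For sharpness, suppose that shorter intervals gain nothing. Then almost all short subintervals of an extremal interval have almost the same density. Changing scales makes this approximate equality exponentially accurate. A theorem of Szeg\H{o} and Helson then forces periodicity.

\section{Comparing Intervals}

Cutting an interval into blocks shows that
\begin{equation}\label{eq:cut}
D(x,L)\le B(n,m)+2b^m/L\qquad(x<b^n).
\end{equation}
Lemma \ref{lem:avg}(i), applied to $f$, gives
\begin{equation}\label{eq:down}
B(N,M)\le B(n,m)+O(b^m/\sqrt M)\qquad(\alpha N<b^n).
\end{equation}
In both formulas the arguments of $B$ are integers. We first show that both have approximate converses.

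\begin{lemma}\label{lem:DB}
If $L$ is large and $L\le x/b^2$, then $D(x,L)=B(\log_bx,\log_bL)+O((\log L)^{-1/3})$.
\end{lemma}

\begin{proof}
Put $n=\lfloor\log_bx\rfloor$, $m=\lceil\log_bL\rceil$ and $r=\lceil\log_bm\rceil$. By \eqref{eq:cut},
\[B(n,m)\le D(x,L)\le B(n+1,m-r)+O(1/m).\]
Now apply \eqref{eq:Blip}.
\end{proof}

\begin{theorem}\label{thm:scale}
Fix $\theta<1$. If $M$ is large and $M\le\theta N$, then
\[B(N,M)=B\bigl(\log_bN,\tfrac12\log_bM\bigr)+O\bigl((\log M)^{-1/3}\bigr).\]
\end{theorem}

\begin{proof}
By \eqref{eq:Blip} we may take $N$ and $M$ to be integers, after increasing $\theta$ slightly. Put $n=\lfloor\log_bN\rfloor$, $m=\lfloor\frac12\log_bM\rfloor$ and $r=\lceil\log_bm\rceil$. Let $c$ be a sufficiently large fixed integer. By \eqref{eq:down},
\[B(N,M)\le B(n+c,m-r)+O(1/m).\]

For the other direction let $a=\lfloor\mu M\rfloor$. The interval $a+[0,\alpha(N-M-\alpha)]$ lies in $[0,\alpha N]$ and has length $\gg N$. It therefore contains a block $J_0$ of order $n-c$ with prefix $v=O(1)$. Choose a block of order $m+r$ in $[0,b^{n-c})$ attaining $B(n-c,m+r)$, and translate it by $vb^{n-c}$. The result is a block $J\subseteq J_0$, and \eqref{eq:Flip} gives
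\[d_C(J)=B(n-c,m+r)+O(m^{-1/2}).\]
By \eqref{eq:range}, $F(M,k)\le B(N,M)$ for every $k\in J-a$. Average over these $k$ using Lemma \ref{lem:avg}(ii). Since $\E|S_M-a|\ll\sqrt M\ll|J|/m$, we obtain
\[B(N,M)\ge B(n-c,m+r)-O(m^{-1/2}).\]
The two bounds and \eqref{eq:Blip} prove the theorem.
\end{proof}

We next link long intervals with $\bar d$. This is Gilmer's theorem in a form with a smaller error, which is $O(b^{-n/4})$ in the situation of \eqref{eq:gilmer}. We follow his idea of averaging over the number of digits, and carry it out with the renewal theorem.

\begin{theorem}\label{thm:long}
For $x\ge1$, every interval $I\subseteq[0,x]$ satisfies $d_C(I)\le\bar d+O(\sqrt x/|I|)$. Consequently
\begin{equation}\label{eq:Flong}
F(m,k)\le\bar d+O\bigl(b^{(k/\alpha-m)/2}\bigr)\qquad(k\ge0).
\end{equation}
\end{theorem}

\begin{proof}
We may assume $x$ is large. The polynomial $1-P(z)$ has a simple zero at $1$. It has no other zero in $|z|\le1$, because $h(1)=1$. Hence $\sum_{M\ge0}p_M(i)$, the coefficient of $z^i$ in $1/(1-P(z))$, converges exponentially fast to $1/\mu$. It follows that
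\[\frac{|I|\,d_C(I)}\mu=\sum_{M\ge0}\E\bigl[f(S_M)1_I(S_M)\bigr]+O(1).\]
The terms with $\mu M>2x$ contribute $O(1)$ by Hoeffding's inequality. If $\mu M\le2x$ and $\mu M$ is at distance $y>0$ from the convex hull of $I$, the term is $O(\min(1,x/y^2))$ by Chebyshev's inequality. All such terms contribute $O(\sqrt x)$, as do the terms with $M<\sqrt x$.

At most $|I|/\mu+1$ terms remain, and each is at most $F(M,0)=d_C([0,b^M))$. So for some $M_1\ge\sqrt x$,
\[d_C(I)\le d_C([0,b^{M_1}))+O(\sqrt x/|I|).\]
Apply this conclusion to $[0,b^{M_1})$, and continue. We get integers $M_{i+1}\ge b^{M_i/2}$ tending to infinity. The additional errors sum to $O(\sum_ib^{-M_i/2})=O(x^{-1/2})$. This proves the first assertion.

For the second, \eqref{eq:range} provides a prefix $u<b^{\lceil k/\alpha\rceil+\alpha}$ with $H(u)=k$. Apply the first assertion to the block of order $m$ with this prefix.
\end{proof}

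\section{Main Results}

\subsection{Some Lemmas}

We use three further lemmas. The first two are proved at the end of this section, and the third in the Appendix.

\begin{lemma}\label{lem:near}
Let $m$ be large, $\log m\le w\le3m$ and $0\le k\le\alpha(m+w)$.
\begin{itemize}
\item[(i)] We have $F(m,k)\le\bar d+O(w/m)$.
\item[(ii)] If $w\ge m^{3/4}$, then $F(m,k)\le\bar d+O\Bigl(\dfrac wm\cdot\dfrac{(\log\log m)^2}{\log m}\Bigr)$.
\end{itemize}
\end{lemma}

\begin{lemma}\label{lem:period}
If $\phi:\N\to\{0,1\}$ and $\phi\circ H$ is periodic, then $\phi(n+g)=\phi(n)$ for all $n\in\N$.
\end{lemma}

\begin{lemma}\label{lem:gap}
Let $a_j:\Z\to[-1,1]$ converge pointwise to a function $a$ taking finitely many values. Suppose that $l_j\to\infty$ and that, for a fixed $c>0$,
\[|\E a_j(k+S_{l_j})|\le e^{-cl_j}\qquad(|k|\le l_j^2).\]
Then $a$ is periodic and has mean zero.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}(a)}

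\begin{proof}
We may assume that $\tau$ is smaller than any prescribed constant. Since $\tau\ge\Lambda(2L)-\Lambda(L)$, this makes $L$ large. If $L\ge x^{3/4}$, Theorem \ref{thm:long} gives the error $O(x^{-1/4})$. This suffices, because $\tau\ge\Lambda(x)-\Lambda(x/2)\gg(\log x)^{-2}$. Assume then that $L<x^{3/4}$.

Let $x_i$ and $L_i$ be the $i$-fold natural logarithms of $x$ and $L$, and let $j\ge2$ be least with $x_j\le2L_j$. We check that $j$ is well defined. We have $x_2-L_2\ge\log(4/3)$, and $x_i>2L_i$ implies $x_{i+1}-L_{i+1}>\log2$. At each stage $\tau=\Lambda(x_i)-\Lambda(L_i)$, so these inequalities and the smallness of $\tau$ force $L_i$ to be large. Iterated logarithms cannot stay large forever, so the process stops.

Put $y=L_j$ and $z=x_j-L_j$. Then $y$ is large and $\log(4/3)\le z\le y$. By \eqref{eq:deriv},
\begin{equation}\label{eq:tau}
\frac z{y\log y\,(\log\log y)^2}\ll\tau\le\frac z{y\log y}.
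\end{equation}
Fix an integer $c\ge1$ with $b^c>2\alpha\kappa$. For $1\le i\le j$ set
\[n_i=\lceil\kappa x_i\rceil+c,\qquad m_i=\lfloor\tfrac\kappa2L_i-\kappa\log L_i\rfloor.\]
Then $x<b^{n_1}$ and $b^{m_1}/L\le1/L_1$. For $i<j$ we have $\alpha n_i<b^{n_{i+1}}$ and $b^{m_{i+1}}/\sqrt{m_i}\ll1/L_{i+1}$. Apply \eqref{eq:cut} once and \eqref{eq:down} repeatedly. Since $\sum_{i\le j}1/L_i\ll1/y$, we get
\[D(x,L)\le B(n_j,m_j)+O(1/y).\]

Let $m=m_j\sim\kappa y/2$ and $w=\max(n_j-2m,\log m)$. As $n_j-2m=\kappa z+2\kappa\log y+O(1)$, we have $w\asymp z+\log y$ and $w\le3m$. Also $B(n_j,m)=F(m,k)$ for some $k\le\alpha(m+w)$, so Lemma \ref{lem:near} applies.

If $w<m^{3/4}$, then \eqref{eq:tau} gives $\tau\ll y^{-1/4}$. By part (i) of the lemma, the total error is
\[\ll\frac{z\log y}y\ll\tau(\log y)^2(\log\log y)^2\ll\tau\log^3(1/\tau).\]
If $w\ge m^{3/4}$, then $w\asymp z$. By part (ii), the total error is
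\[\ll\frac{z(\log\log y)^2}{y\log y}\ll\tau(\log\log y)^4\le\tau\log^4(1/\tau),\]
where the last step uses $\tau\le1/\log y$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:phi}(a)}

\begin{proof}
For $s\ge t$, with $t$ sufficiently large, put
\[\Psi(s,t)=B\bigl(\Omega_\kappa(s),\Omega_{\kappa/2}(t)\bigr).\]
The second argument of $B$ is at most two thirds of the first. Theorem \ref{thm:scale} and Lemma \ref{lem:tower} give $\Psi(s+1,t+1)=\Psi(s,t)+O(\Omega(t)^{-1/3})$. Hence
\[\Phi(s,t):=\lim_{j\to\infty}\Psi(s+j,t+j)\]
exists for all real $t\le s$. It is nonincreasing in $t$, satisfies $\Phi(s+1,t+1)=\Phi(s,t)$, and obeys
\begin{equation}\label{eq:PhiPsi}
\Phi(s,t)=\Psi(s,t)+O(\Omega(t)^{-1/3})\qquad(t\text{ large}).
\end{equation}
By \eqref{eq:Blip} and the continuity of $\Omega_\kappa$ and $\Omega_{\kappa/2}$, the oscillation of $\Psi$ at the point $(s+j,t+j)$ is $O(\Omega(t+j)^{-1/2})$. So the oscillation of $\Phi$ at $(s,t)$ is $O(\Omega(t+j)^{-1/3})$ for every large $j$. Thus $\Phi$ is continuous.

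Now let $L\le x^\theta$, $s=\Lambda(x)$ and $t=\Lambda(L)$. Put $N_i=T_\kappa^i(x)$ and $M_i=T_{\kappa/2}^i(L^2)$. Then $N_1=\log_bx$ and $M_1=\log_bL\le\theta N_1$, while $M_i\le N_i/2$ for $i\ge2$. Let $R$ be large, and put $j=\lfloor t-R\rfloor$. Keep $R$ fixed and let $L\to\infty$. Then $j\to\infty$ and $\Lambda(L^2)-t\to0$. Lemma \ref{lem:tower}, with the uniform continuity of $\Omega_{\kappa/2}$ on $[R,R+2]$, gives
\[N_j=\Omega_\kappa(s-j)+o(1),\qquad M_j=\Omega_{\kappa/2}(t-j)+o(1),\]
uniformly in $x$. Lemma \ref{lem:DB} and repeated use of Theorem \ref{thm:scale} give
\[D(x,L)=B(N_j,M_j)+O\Bigl(\sum_{i\le j}M_i^{-1/3}\Bigr)=B(N_j,M_j)+O(\Omega(R)^{-1/3}).\]
By \eqref{eq:Blip} and \eqref{eq:PhiPsi}, this is $\Phi(s,t)+O(\Omega(R)^{-1/3})$, with a constant independent of $R$. As $R$ is arbitrary, the asymptotic formula follows.

By periodicity, $\Phi$ is uniformly continuous on $\{s-1\le t\le s\}$. Hence $\limsup_xD(x,x^{3/4})=\max_s\Phi(s,s)$. This upper limit is at least $\bar d$, since $[0,x]$ is among the intervals considered. It is at most $\bar d$ by Theorem \ref{thm:long}.
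\end{proof}

\subsection{Proof of Theorems \ref{thm:phi}(b) and \ref{thm:main}(b)}

\begin{proof}
Suppose $\Phi(s,t')=\Phi(s,t)=\gamma$ with $t'<t\le s$. By monotonicity we may assume $t'>t-1$. For large $j$ define
\[n_j=\lfloor\Omega_{2\kappa}(s+j)\rfloor,\qquad m_j=\lfloor\Omega_{\kappa/4}(t+j)\rfloor,\qquad l_j=\lfloor\Omega_{2\kappa}(t'+j)\rfloor.\]
Lemma \ref{lem:tower} gives
\begin{equation}\label{eq:scales}
b^{n_j}\asymp n_{j+1}^2,\qquad b^{m_j}\asymp m_{j+1}^{1/4},\qquad b^{l_j}\asymp l_{j+1}^2.
\end{equation}
We also have $m_j\le n_j/2$. Because $t-1<t'<t$, we have $\log m_j=o(l_j)$ and $l_j^4=o(m_j)$.

Given a block $J$ of order $m_j$, average $|d_C(J')-\gamma|$ over its sub-blocks $J'$ of order $l_j$. Let $V_j$ be the least such average among the blocks $J\subseteq[0,b^{n_j})$. Equivalently,
\begin{equation}\label{eq:V}
V_j=\min_{0\le u<b^{n_j-m_j}}\E\bigl|F\bigl(l_j,H(u)+S_{m_j-l_j}\bigr)-\gamma\bigr|.
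\end{equation}

\medskip\noindent{\bf Claim.} $V_j\ll b^{-l_j/2}$.

\smallskip
We first show that $V_j\to0$. The super-logarithms of $b^{n_j}$, $b^{m_j}$, $b^{l_j}$ are $j+1+o(1)$ plus $s$, $t$, $t'$ respectively. Lemma \ref{lem:DB} and Theorem \ref{thm:phi}(a) therefore show that $B(n_j,m_j)$ and $B(n_j,l_j)$ both tend to $\gamma$. In a block attaining $B(n_j,m_j)$, the densities of the sub-blocks have mean $B(n_j,m_j)$ and are at most $B(n_j,l_j)$. Thus $V_j\to0$.

Next, take a prefix $u$ attaining $V_{j+1}$ and put $\chi(k)=|F(l_{j+1},k)-\gamma|$. By \eqref{eq:scales}, $\alpha n_{j+1}<b^{n_j}$. Apply Lemma \ref{lem:avg}(i) to $\chi$ and the variable $H(u)+S_{m_{j+1}-l_{j+1}}$. We get a block $J\subseteq[0,b^{n_j})$ of order $m_j$ on which the average of $\chi$ is at most $V_{j+1}+O(m_{j+1}^{-1/4})$.

For each sub-block $J'$ of order $l_j$, Lemma \ref{lem:avg}(ii) with $a=0$ shows that $|d_C(J')-\gamma|$ exceeds the average of $\chi$ on $J'$ by at most $O(l_{j+1}/b^{l_j})=O(1/l_{j+1})$. Hence
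\[V_j\le V_{j+1}+O(1/l_{j+1}).\]
Summing this inequality and using $V_j\to0$ gives $V_j\ll1/l_{j+1}\asymp b^{-l_j/2}$, as claimed.

\medskip
By \eqref{eq:llt}, the variable $S_{m_j-l_j}$ takes each integer value within $\sqrt{m_j}$ of its mean with probability $\gg m_j^{-1/2}$. Combine this with the Claim, \eqref{eq:V} and $\log m_j=o(l_j)$. For large $j$ we obtain an interval $W_j\subseteq[0,\alpha n_j]$, of length $2\sqrt{m_j}+O(1)$, such that
\begin{equation}\label{eq:flat}
|F(l_j,k)-\gamma|\le b^{-l_j/3}\qquad(k\in W_j).
\end{equation}

Put $\nu_j=\lfloor\frac15\log_bm_j\rfloor$. The middle half of $W_j$ contains a block of order $2\nu_j$; call its prefix $u_j$. Choose any integer
\begin{equation}\label{eq:choice}
k_j\in[H(u_j),\,H(u_j)+\nu_j].
\end{equation}
Let $y_j$ be the element of this block whose digits after the prefix are $k_j-H(u_j)$ ones followed by zeros. Then
\[f(y_j+z)=f(k_j+H(z))\qquad(0\le z<b^{\nu_j}).\]
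Pass to a subsequence along which $f(y_j+\cdot)\to\psi$ on $\Z$ and $f(k_j+\cdot)\to\phi$ on $\N$, pointwise. Then $\psi=\phi\circ H$ on $\N$.

Since $l_j^2=o(\sqrt{m_j})$, the bound \eqref{eq:flat} lets us apply Lemma \ref{lem:gap} to $a_j=f(y_j+\cdot)-\gamma$. It shows that $\psi$ is periodic with mean $\gamma$. By Lemma \ref{lem:period}, $\phi$ has period $g$. As $H(z)\equiv z\pmod g$, we have $\psi=\phi$ on $\N$. Hence $g\gamma\in\Z$.

Suppose now that $t=s$. Then $n_j\ll m_j$, and so $H(u_j)\ll\log m_j\ll\nu_j$. Put $i_j=\lfloor\log_b\nu_j\rfloor$. In \eqref{eq:choice} we can choose $k_j=v_jb^{i_j}$ with $1\le v_j\ll1$, and we can choose the subsequence so that $v_j=v$ is constant. Since $i_j\to\infty$,
\[\phi(z)=f(H(v)+H(z))\qquad(z\in\N).\]
We know that $\phi$ is periodic. Lemma \ref{lem:period}, applied to $f(H(v)+\cdot)$, shows that $f$ has period $g$ on $[H(v),\infty)$. For $z\ge1$ and all $i$ we have $f(z)=f(b^iz)$ and $b^iz\equiv z\pmod g$. So $f(z)$ depends only on $z$ modulo $g$, and $C$ is congruential. This proves Theorem \ref{thm:phi}(b).

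Finally, let $C$ be non-congruential and $\tau>0$. Choose $s$ with $\Phi(s,s)=\bar d$. We have just shown that $\Phi(s,s-\tau)>\bar d$. Put $x=\Omega(s+j)$ and $L=\Omega(s-\tau+j)$. Then $L\le\sqrt x$ for large $j$, and $D(x,L)\to\Phi(s,s-\tau)$. This proves Theorem \ref{thm:main}(b).
\end{proof}

\subsection*{Proof of Lemma \ref{lem:near}}

\begin{proof}
If $k\le\alpha m/2$, both parts follow from \eqref{eq:Flong}. Assume $k>\alpha m/2$, and let $r$ be the least multiple of $b$ with $r\ge5w$. If $r\le m/2$, then $k-\mu r$ is a nonnegative integer, and \eqref{eq:Flong} gives
\begin{equation}\label{eq:wider}
F(m+r,k-\mu r)\le\bar d+O(b^{(w-r)/2})\le\bar d+O(1/m).
\end{equation}

\textbf{(i)} We may assume $r\le m/2$, since otherwise the bound is trivial. By Lemma \ref{lem:smooth}, the second differences of $F(m,\cdot)$ are $O(1/m)$. Since $S_r-\mu r$ has mean $0$ and variance $\sigma^2r$,
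\[F(m+r,k-\mu r)=\E F(m,k+S_r-\mu r)=F(m,k)+O(r/m).\]
Now use \eqref{eq:wider}.

\textbf{(ii)} Put $m'=\lfloor m/2\rfloor$, $m''=m-m'$ and $\nu=\lfloor\frac12\log_bm-\log_b\log m\rfloor$. For $0\le i\le5\alpha m$, Lemma \ref{lem:avg}(i) gives $F(m'',i)\le B(n,\nu)+O(1/\log m)$, with $n=2\nu+O(\log\nu)$. Bounding $B(n,\nu)$ by part (i), we find
\begin{equation}\label{eq:eta}
F(m'',i)\le\bar d+\eta\quad(0\le i\le5\alpha m),\qquad\eta:=K\frac{\log\log m}{\log m},
\end{equation}
for a suitable constant $K\ge1$. In particular $F(m,k)=\E F(m'',k+S_{m'})\le\bar d+\eta$. Put $\lambda=4\log(1/\eta)$. Our goal is $F(m,k)\le\bar d+O(\eta\lambda r/m)$. We may therefore assume $r\le m/\lambda$ and $F(m,k)\ge\bar d$.

Define
\[G(i)=\max\bigl(0,\bar d+\eta-F(m'',i)\bigr)\in[0,2],\qquad U(v)=\sum_{i\in\Z}G(i)\,\varphi_v(i-k-\mu m').\]
The variables $k+S_{m'}$ and $k-\mu r+S_{m'+r}$ both have mean $k+\mu m'$ and take values in $[0,5\alpha m]$. Hence \eqref{eq:l1}, \eqref{eq:wider} and \eqref{eq:eta} give
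\begin{equation}\label{eq:U}
U(m')=\bar d+\eta-F(m,k)+O(m^{-1/3}),\qquad U(m'+r)\ge\eta-O(m^{-1/3}).
\end{equation}
In particular $U(m')\le2\eta$.

Write $\xi=(i-k-\mu m')/(\sigma\sqrt v)$, so that $\partial_v\varphi_v=\varphi_v\cdot(\xi^2-1)/(2v)$. In the sum $\sum_iG(i)\xi^2\varphi_v$, the terms with $\xi^2\le\lambda$ contribute at most $\lambda U(v)$. The others contribute $O(e^{-\lambda/4})=O(\eta)$. Thus, for a constant $K'$,
\[U'(v)\le\frac{K'\lambda}m\bigl(U(v)+\eta\bigr)\qquad(m'\le v\le m'+r).\]
Since $\lambda r\le m$, Gronwall's inequality yields $U(m'+r)\le U(m')+O(\eta\lambda r/m)$. By \eqref{eq:U},
\[F(m,k)\le\bar d+O\bigl(\eta\lambda r/m+m^{-1/3}\bigr).\]
The last term is absorbed because $r\ge m^{3/4}$.
\end{proof}

\subsection*{Proof of Lemma \ref{lem:period}}

\begin{proof}
Let $q$ be a period of $\phi\circ H$, and let $u,u'\in\N$ be congruent modulo $q$. Given $k\in\N$, put $k$ ones in front of $u$ and of $u'$, in the same sufficiently high positions. This gives
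\begin{equation}\label{eq:per}
\phi(k+H(u))=\phi(k+H(u')).
\end{equation}
Take $u'=0$, and let $u$ be a multiple of $q$ with leading digit $1$. Then $H(u)>0$, so $\phi$ is periodic. Let $p$ be its least period. By \eqref{eq:per}, $H$ modulo $p$ has period $q$.

Write $q=q_1q_2$, where $q_1\mid b^i$ for some $i$ and $\gcd(q_2,b)=1$. Then
\[H(u+q_2)=H(b^iu+b^iq_2)\equiv H(b^iu)=H(u)\pmod p.\]
Choose $r$ with $b^r>u$ and $b^r\equiv1\pmod{q_2}$. We get $H(u+1)\equiv H(u+b^r)=H(u)+1\pmod p$. Hence $H(u)\equiv u\pmod p$ for all $u$. The cases $u=0,1,\dots,b$ show that $p\mid g$.
\end{proof}

\section{Consequences}

\subsection{A Converse Bound}

Inequality \eqref{eq:gilmer} bounds $\bar d$ from one side using a single interval. A finite family of intervals determines it from both sides.

\begin{corollary}
For large integers $n_0$,
\[\bar d=\max_{n_0\le n\le b^{n_0}}B(n,n/2)+O(n_0^{-1/3}).\]
In particular $\bar d$ and $\underline d$ are computable real numbers.
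\end{corollary}

\begin{proof}
Put $\beta(n)=B(n,n/2)$ for real $n\ge2$, and note that $\beta(n)=\beta(\lfloor n\rfloor)$. Lemma \ref{lem:DB} and Theorem \ref{thm:phi}(a) give $\limsup\beta(n)=\bar d$. Theorem \ref{thm:scale} and \eqref{eq:Blip} give
\[\beta(b^n)=\beta(n)+O(n^{-1/3}).\]
Under iteration of $\log_b$, every large number enters $[n_0,b^{n_0})$, and every point of this range has arbitrarily large preimages. The errors along any such chain sum to $O(n_0^{-1/3})$. This proves the formula. Each $B(n,m)$ is a rational number given by a finite computation.
\end{proof}

\subsection{Squaring the Digits in Base 10}

For $\tau\ge0$ put $\Delta(\tau)=\max_s\Phi(s,s-\tau)$. When $\tau>0$, this is the upper limit of the densities of intervals $I\subseteq[0,x]$ with $\Lambda(x)-\Lambda(|I|)\le\tau$.

\begin{corollary}
For ordinary happy numbers, $\Delta$ is continuous and $\Delta(0)=\bar d$. It increases strictly until it reaches $1$, which happens at a finite value of $\tau$.
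\end{corollary}

\begin{proof}
Here $g=1$, and $\bar d>0$ by \cite{Gi}. So everything but the last assertion follows from Theorem \ref{thm:phi}.

By \cite{ES} there is a run of $L_0$ happy numbers in some $[0,x_0]$, with $L_0$ as large as we please. Suppose a run of length $L_i$ in $[0,x_i]$ begins at $k$, and put $m=\lfloor(L_i-1)/81\rfloor$. The block of order $m$ whose prefix consists of $k$ ones is entirely happy. It has length $L_{i+1}=10^m$ and lies below $x_{i+1}=10^{x_i}$. By \eqref{eq:deriv},
\[\Lambda(L_{i+1})=\Lambda(L_i)+1+O(1/\log L_i),\]
and similarly for $x_i$. The errors are summable when $L_0$ is large. Hence $\Lambda(x_i)-i\to s$ and $\Lambda(L_i)-i\to t$ for some $t\le s$. Since $L_i\le\sqrt{x_i}$ for $i\ge1$, Theorem \ref{thm:phi}(a) gives $\Phi(s,t)=1$.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{lem:tower}]
Let $c=2\rho|\log\rho|$, and choose $s_0$ with $\rho\Omega(s_0)-c\ge2\rho$. Consider the continuous nondecreasing functions $X$ on $[s_0,\infty)$ with $|X-\rho\Omega|\le c$. They form a complete metric space under the uniform distance.

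Since $T_\rho'\le1/2$ on $[2\rho,\infty)$, the operator $X\mapsto T_\rho(X(\cdot+1))$ shrinks distances by at least a factor $2$. It sends $\rho\Omega$ to $\rho\Omega+\rho\log\rho$, so it maps the space into itself. Let $\Omega_\rho$ be its fixed point. The function $s\mapsto T_\rho^j(\Omega(s+j))$ is the image of $\rho\Omega$ under $j-1$ iterations, and therefore converges uniformly to $\Omega_\rho$.
\end{proof}

For a function $Q(\omega)=\sum_k\hat Q(k)e^{\mathrm ik\omega}$ on the circle and a bounded sequence $a$, write
\[\|Q\|=\sum_k|\hat Q(k)|,\qquad\langle a,Q\rangle=\sum_ka(k)\hat Q(k).\]
We use Helson's form \cite{He} of a theorem of Szeg\H{o}. A proof is also given in \cite{BSW}.

\begin{theorem}[Helson]\label{thm:helson}
Let $a:\Z\to\mathbb C$ take finitely many values. If there is a nonempty open arc such that $\langle a,\chi\rangle=0$ for every smooth $\chi$ supported in it, then $a$ is periodic.
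\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:gap}]
Write $l=l_j$, $P=P(e^{\mathrm i\omega})$ and $Z=1-|P|^2$. Then $\|P\|=1$, $\|Z\|\le2$, $0\le Z\le1$ and $Z(0)=0$. The hypothesis says that
\begin{equation}\label{eq:hyp}
|\langle a_j,e^{\mathrm ik\omega}P^l\rangle|\le e^{-cl}\qquad(|k|\le l^2).
\end{equation}
Let $r=\lceil\varepsilon l\rceil$, and split the binomial expansion
\[1=\sum_{n=0}^{l+r}\binom{l+r}nZ^n|P|^{2(l+r-n)}=P^lQ+R,\]
where $P^lQ$ collects the terms with $n\le r$. Both $Q$ and $R$ are trigonometric polynomials of degree $O(l)$. If $\varepsilon$ is a small enough constant, then for large $l$,
\[\|Q\|\le2^r\sum_{n\le r}\binom{l+r}n\le\Bigl(\frac{2e(l+r)}r\Bigr)^r\le e^{cl/2}.\]
Also $0\le R\le\min(1,2^{l+r}Z^r)$. So there is $\delta>0$, independent of $j$, with $R\le e^{-l}$ for $|\omega|\le\delta$.

Let $\chi$ be smooth and supported in $(-\delta,\delta)$. Let $\chi_l$ be its Fourier series truncated to $|k|\le l$, so that $\|\chi-\chi_l\|\ll_\chi l^{-2}$. By \eqref{eq:hyp}, for large $l$,
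\[|\langle a_j,\chi_lQP^l\rangle|\le\|\chi\|e^{-cl/2}.\]
The polynomial $\chi_lR$ has degree $O(l)$ and supremum $O_\chi(l^{-2})$, so $\|\chi_lR\|\ll_\chi l^{-1}$. Consequently $\langle a_j,\chi_l\rangle\to0$. Dominated convergence gives $\langle a,\chi\rangle=0$.

By Theorem \ref{thm:helson}, $a$ is periodic. The functional $\langle a,\cdot\rangle$ is then a finite combination of point masses, and the mass at $\omega=0$ is the mean of $a$. Since the functional vanishes near $0$, the mean is zero.
\end{proof}

\end{document}
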